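\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}
\newcommand{\cE}{\mathcal E}
\newcommand{\tx}{\tilde x}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{coroll}[prop]{Corollary}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[prop]{Assumption}
\newtheorem{defi}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}

\title[Error bounds for semi-implicit MALA]{A short proof of dimension-free error bounds for semi-implicit MALA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eberle proved a dimension-free convergence bound in Wasserstein distance for the Metropolis-adjusted Langevin algorithm (MALA) with semi-implicit Euler proposals, applied to log-concave perturbations of a Gaussian measure. We give a short, self-contained proof of this theorem. The logarithm of the acceptance ratio is written as a single integral of the Hessian, so that its size and its Lipschitz constant both follow from the product rule. One induction then replaces the analysis of exit times. The proof needs three derivatives of the potential instead of four, and it doubles the exponent in the error term.
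\end{abstract}

\maketitle

\section{Introduction}

For product measures on $\R^d$, the step size of the Metropolis-adjusted Langevin algorithm has to shrink as $d$ grows if proposals are to be accepted \cite{RR}. For regular perturbations of a Gaussian measure, this can be avoided by discretizing the linear part of the drift semi-implicitly \cite{BRSV,CRSW}. Eberle \cite{E} quantified the convergence of the resulting chain in the strictly log-concave case. His main result, \cite[Theorem 1.19]{E}, states that the chain contracts a Wasserstein distance at a dimension-free rate, up to an error that accounts for excursions from a large ball.

Several related bounds are known. Hairer, Stuart and Vollmer \cite{HSV} obtain dimension-free spectral gaps for Ornstein--Uhlenbeck proposals. Durmus and Moulines \cite{DM} derive explicit Wasserstein rates for an exponential integrator version of MALA, and Eberle and Majka \cite{EM} partially extend the results of \cite{E} to measures that are not log-concave. Localization to a bounded set is also used in \cite{BH,BO,O}, where the bounds are in total variation. We do not know of a proof of Eberle's theorem other than the original one.

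The purpose of this note is to give a much shorter proof. From \cite{E} we keep the synchronous coupling, the closed form of the acceptance ratio, the contraction estimate for the proposals, and the choice of a Lyapunov function of the form $\exp(c\|x\|^2)$. What is needed about them is proved below. The savings come from three observations.

\begin{enumerate}
\item The log acceptance ratio is an integral of the Hessian evaluated at two vectors, each of order $h^{1/2}$ together with its derivative in the current state. Hence its gradient never has to be computed. This replaces the term-by-term estimates in \cite[Sections 4 and 5]{E}.
\item The resulting bound of order $h$ is enough, although the true order is $h^{3/2}$; cf.\ \cite{BV,E}. Indeed, a rejection only cancels an increment of order $h^{1/2}$, so its average effect is of order $h^{3/2}$ at most. This is negligible both for the contraction and for the Lyapunov inequality.
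\item Adding a small multiple of the Lyapunov function to the distance yields an $n$-step inequality that is trivial outside the ball and propagates by induction inside. This replaces the stopped coupling and the time-dependent supermartingale in \cite[Theorems 2.3 and 6.2]{E}. The idea of combining a distance with a Lyapunov function is familiar from \cite{HM,EM}, and our error term has the form of Kushner's finite-time stability bound \cite{K}.
\end{enumerate}

The remainder of this section fixes the setting and states the results. Section~\ref{sec:acc} treats the acceptance ratio, Sections~\ref{sec:contr} and~\ref{sec:lyap} treat a single transition, and Section~\ref{sec:main} completes the proofs. Ornstein--Uhlenbeck proposals, which are also studied in \cite{E}, are not considered here.

\subsection{MALA with semi-implicit Euler proposals}
Let $\mu$ be a probability measure on $\R^d$ with density $\mu(x)$ proportional to $e^{-U(x)}$, where
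\[
U(x)=\tfrac12|x|^2+V(x)
\]
and $|\cdot|$ is the Euclidean norm. For a step size $h\in(0,2)$ put $\sigma^2=h-h^2/4$, and let $Z$ be a standard normal vector in $\R^d$. The proposal from $x$ is
\[
Y(x)=x+u(x),\qquad u(x)=-\tfrac h2\nabla U(x)+\sigma Z.
\]
If $p_h(x,\cdot)$ denotes its density, then the proposal is accepted with probability $\min(1,e^{-g(x)})$, where
\[
g(x)=\log\frac{\mu(x)\,p_h(x,Y(x))}{\mu(Y(x))\,p_h(Y(x),x)}.
\]
Thus, with a standard exponential variable $\cE$ independent of $Z$, the next state is
\begin{equation}\label{eq:W}
W(x)=Y(x)-\chi(x)\,u(x),\qquad \chi(x)=\mathbf 1_{\{\cE<g(x)\}}.
\end{equation}
We write $q_h(x,\cdot)$ for the law of $W(x)$. Detailed balance gives $\mu q_h=\mu$. Using the same pair $(Z,\cE)$ for all $x$ couples the measures $q_h(x,\cdot)$.

Fix an inner product $\langle\cdot,\cdot\rangle$ on $\R^d$ whose norm satisfies $\|x\|\le|x|$; this is the norm $\|\cdot\|_-$ of \cite{E}. Norms of linear and multilinear maps are operator norms with respect to $\|\cdot\|$, whereas $\nabla$ and the dot product are Euclidean. Let
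\[
B_R=\{x\in\R^d:\|x\|<R\},\qquad m=\E\|Z\|^2 .
\]
The following two assumptions are in force throughout.

\begin{assumption}\label{A1}
For $k=3$ or $k=4$, the function $V$ is in $C^k(\R^d)$, and there are $L,\beta\in[0,\infty)$ such that
\[
\|D^jV(x)\|\le L(1+\|x\|)^\beta\qquad\text{for }x\in\R^d,\ 1\le j\le k.
\]
\end{assumption}

\begin{assumption}\label{A2}
There is $K\in(0,1]$ such that $\langle\eta,\nabla^2U(x)\eta\rangle\ge K\|\eta\|^2$ for all $x,\eta\in\R^d$.
\end{assumption}

For $k=4$ these are Assumptions 1.5 and 1.14 of \cite{E}. By a \emph{constant} we always mean a finite number that depends only on $K,L,\beta$ and $m$, and in particular not on $d$. The letters $C,r\ge1$ stand for constants that may change from line to line. All of them can be computed from the proofs.

\subsection{Bounds for the acceptance ratio}
It is convenient to measure a function and its derivative at the same time.

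\begin{defi}\label{def:O}
Let $F$ be a $C^1$ map from $(\R^d,\|\cdot\|)$ to a normed space, which may also depend on $h\in(0,2)$, on $Z$ and on a parameter $t\in[0,1]$. We write $F=\cO(h^a)$ if
\[
\|F(x)\|+\|DF(x)\|\le Ch^a(1+\|x\|+\|Z\|)^r\qquad\text{for all }x,h,Z,t.
\]
\end{defi}

\begin{prop}[Orders of the increment and of the acceptance ratio]\label{prop:acc}
We have $u=\cO(h^{1/2})$ and $g=\cO(h^{(k-1)/2})$.
\end{prop}

This is proved in Section~\ref{sec:acc}.

\subsection{Wasserstein contractivity}
Two estimates for a single transition follow from Proposition~\ref{prop:acc}. They are proved in Sections~\ref{sec:contr} and~\ref{sec:lyap}.

\begin{prop}[Contractivity on balls]\label{prop:contr}
For $h\in(0,2)$, $\rho>0$ and $x,\tx\in B_\rho$,
\[
\E\|W(x)-W(\tx)\|\le\Bigl(1-\frac K2h+C(1+\rho)^rh^{k/2}\Bigr)\|x-\tx\|.
\]
\end{prop}

For $k=4$ this recovers the contraction factor $1-Kh/2+O(h^2)$ of \cite[Theorem 1.15]{E}, with a different polynomial in the remainder. The main theorem only needs $k=3$.

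\begin{prop}[Lyapunov inequality on balls]\label{prop:lyap}
Let $f(x)=\exp(K\|x\|^2/4)$. There are constants $A,C,r$ such that for all $h,\rho>0$ with $h^{-1}\ge C(1+\rho)^r$,
\[
q_hf\le f+\frac{Kh}8\,(A-f)\qquad\text{on }B_\rho.
\]
\end{prop}

\subsection{Conclusions}
As in \cite{E}, let $\cW_R$ be the $L^1$ Wasserstein distance for the metric $d_R(x,\tx)=\min(\|x-\tx\|,2R)$. That is, $\cW_R(\nu,\pi)$ is the infimum of the integrals of $d_R$ over all couplings of $\nu$ and $\pi$.

\begin{thm}[Convergence bound for semi-implicit MALA]\label{thm:main}
Under Assumptions~\ref{A1} and~\ref{A2}, there are constants $C,D,r$ with the following property. If $h,R>0$ satisfy $h^{-1}\ge C(1+R)^r$, then for all $n\ge0$ and all probability measures $\nu,\pi$ with $\nu(B_R)=\pi(B_R)=1$,
\[
\cW_{2R}(\nu q_h^n,\pi q_h^n)\le\Bigl(1-\frac K4h\Bigr)^n\cW_{2R}(\nu,\pi)+DR\,e^{-KR^2/4}\,nh .
\]
\end{thm}

This contains \cite[Theorem 1.19]{E}, which assumes $k=4$ and has $KR^2/8$ in the exponent. We also obtain a bound for the distance to the conditioned target $\mu_R=\mu(\,\cdot\mid B_R)$.

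\begin{coroll}[Distance to the conditioned target]\label{cor:final}
There is a constant $\bar D$ such that for $h,R,n,\nu$ as in Theorem~\ref{thm:main},
\[
\cW_{2R}(\nu q_h^n,\mu_R)\le 6R\Bigl(1-\frac K4h\Bigr)^n+\bar DR\,e^{-KR^2/4}\,nh .
\]
\end{coroll}

This contains \cite[Theorem 1.20]{E}, where the prefactor is $58R$ and the exponent is $KR^2/33$. Both results are proved in Section~\ref{sec:main}.

\section{Bounds for the acceptance ratio}\label{sec:acc}

We first record two facts about the norm. Choose Euclidean orthonormal coordinates in which
\begin{equation}\label{eq:diag}
\|x\|^2=\sum_{i=1}^d\lambda_ix_i^2,\qquad 0<\lambda_i\le1,\qquad\sum_{i=1}^d\lambda_i=m .
\end{equation}
Minkowski's inequality gives $\E\|Z\|^{2j}\le m^j\,\E Z_1^{2j}$ for $j\ge1$. Hence each moment of $\|Z\|$ is bounded by a constant. Moreover, $\|v\|^2\le v\cdot v\le\|v\|\sup_{\|\eta\|\le1}v\cdot\eta$ for every vector $v$, and therefore
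\begin{equation}\label{eq:grad}
\|\nabla V(x)\|\le\|DV(x)\|,\qquad\|\nabla^2V(x)\eta\|\le\|D^2V(x)\|\,\|\eta\|.
\end{equation}

The proof of Proposition~\ref{prop:acc} rests on an integral form of \cite[Proposition 1.3]{E}.

\begin{lemma}\label{lem:g}
Let $u=u(x)$, $w=\nabla U(x)+\nabla U(x+u)$ and $\kappa=h/(8-2h)$. Then
\begin{equation}\label{eq:g}
g(x)=\int_0^1D^2V(x+tu)\bigl[u,\ (\tfrac12-t)u+\kappa w\bigr]\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Put $y=x+u$. We insert the Gaussian densities, factor the difference of squares, and use $\nabla U(y)-\nabla U(x)=u+\nabla V(y)-\nabla V(x)$:
\begin{align*}
g(x)&=U(y)-U(x)+\frac1{2\sigma^2}\Bigl(\bigl|-u+\tfrac h2\nabla U(y)\bigr|^2-\bigl|u+\tfrac h2\nabla U(x)\bigr|^2\Bigr)\\
&=U(y)-U(x)+\frac1{4-h}\,w\cdot\Bigl(-2u+\tfrac h2\bigl(\nabla U(y)-\nabla U(x)\bigr)\Bigr)\\
&=\Bigl(U(y)-U(x)-\tfrac12w\cdot u\Bigr)+\kappa\,w\cdot\bigl(\nabla V(y)-\nabla V(x)\bigr).
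\end{align*}
The last term equals $\int_0^1D^2V(x+tu)[u,\kappa w]\,dt$. With $\phi(t)=U(x+tu)$, the first bracket is
\[
\phi(1)-\phi(0)-\tfrac12\bigl(\phi'(0)+\phi'(1)\bigr)=\int_0^1(\tfrac12-t)\,\phi''(t)\,dt .
\]
Here $\phi''(t)=|u|^2+D^2V(x+tu)[u,u]$, and the term $|u|^2$ drops out because $\int_0^1(\frac12-t)\,dt=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:acc}]
The relation $F=\cO(h^a)$ is preserved by sums and by integration over $t$. It also obeys two rules.
\begin{enumerate}
\item[(a)] If $y=\cO(1)$ takes values in $\R^d$, then $\nabla U\circ y=\cO(1)$, and $D^jV\circ y=\cO(1)$ for $1\le j<k$. This follows from the chain rule, Assumption~\ref{A1} and \eqref{eq:grad}.
\item[(b)] If $T=\cO(1)$ takes values in the $j$-linear forms and $v_i=\cO(h^{a_i})$ take values in $\R^d$, then $T[v_1,\dots,v_j]=\cO(h^{a_1+\dots+a_j})$. This is the product rule.
\end{enumerate}
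Clearly $x=\cO(1)$ and $Z=\cO(1)$. Since $\sigma\le h^{1/2}$ and $h<2$, rule (a) gives $u=\cO(h^{1/2})$. Hence $x+tu=\cO(1)$, and by (a) again, $w=\cO(1)$ and $D^2V(x+tu)=\cO(1)$. As $\kappa\le h/4$, both arguments of the Hessian in \eqref{eq:g} are $\cO(h^{1/2})$. Thus $g=\cO(h)$ by (b), which is the assertion for $k=3$.

For $k=4$, an integration by parts turns \eqref{eq:g} into
\[
g(x)=\int_0^1\Bigl(-\tfrac12t(1-t)\,D^3V(x+tu)[u,u,u]+D^2V(x+tu)[u,\kappa w]\Bigr)\,dt ,
\]
and the same rules give $g=\cO(h^{3/2})$.
\end{proof}

\section{Contractivity of the transition step}\label{sec:contr}

Since the density of $\cE$ is at most $1$,
\begin{equation}\label{eq:chi}
\E[\chi(x)\mid Z]\le|g(x)|,\qquad\E\bigl[\,|\chi(x)-\chi(\tx)|\bigm|Z\bigr]\le|g(x)-g(\tx)| .
\end{equation}
If $F=\cO(h^a)$, then on the convex set $B_\rho$ both the supremum of $\|F\|$ and the Lipschitz norm of $F$ are at most $Ch^a(1+\rho)^r(1+\|Z\|)^r$. We combine this with \eqref{eq:chi}, Proposition~\ref{prop:acc} and the moment bounds for $\|Z\|$. For $x,\tx\in B_\rho$, we obtain
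\begin{equation}\label{eq:size}
\E\|\chi(x)u(x)\|\le\E\bigl[|g(x)|\,\|u(x)\|\bigr]\le C(1+\rho)^rh^{k/2}
\end{equation}
and
\begin{equation}\label{eq:lip}
\begin{split}
\E\|\chi(x)u(x)-\chi(\tx)u(\tx)\|&\le\E\bigl[|g(x)|\,\|u(x)-u(\tx)\|+|g(x)-g(\tx)|\,\|u(\tx)\|\bigr]\\
&\le C(1+\rho)^rh^{k/2}\,\|x-\tx\| .
\end{split}
\end{equation}
These two inequalities are all that we shall use about rejections.

\begin{proof}[Proof of Proposition~\ref{prop:contr}]
Let $v=x-\tx$, $\delta=\nabla U(x)-\nabla U(\tx)$ and $M=1+L(1+\rho)^\beta$. Integrating $\nabla^2U$ along the segment from $\tx$ to $x$ gives $\langle v,\delta\rangle\ge K\|v\|^2$ and $\|\delta\|\le M\|v\|$. Hence
\[
\|Y(x)-Y(\tx)\|=\bigl\|v-\tfrac h2\delta\bigr\|\le\Bigl(1-Kh+\frac{M^2h^2}4\Bigr)^{1/2}\|v\|\le\Bigl(1-\frac K2h+\frac{M^2h^2}8\Bigr)\|v\| .
\]
By \eqref{eq:W}, it remains to add \eqref{eq:lip}.
\end{proof}

\section{A Lyapunov inequality}\label{sec:lyap}

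\begin{proof}[Proof of Proposition~\ref{prop:lyap}]
Let $x\in B_\rho$. Taking $C$ and $r$ large, we may assume that $h\le1$ and $h\|\nabla U(x)\|^2\le4$. By Assumption~\ref{A2} and $\|\nabla U(0)\|\le L$,
\[
\langle x,\nabla U(x)\rangle\ge K\|x\|^2-L\|x\|\ge\tfrac34K\|x\|^2-L^2/K .
\]
Therefore the mean $\bar x=x-\frac h2\nabla U(x)$ of the proposal satisfies
\begin{equation}\label{eq:mean}
\|\bar x\|^2\le\bigl(1-\tfrac34Kh\bigr)\|x\|^2+(L^2/K+1)\,h .
\end{equation}
For $b\in\R$ and $0\le2c\sigma^2<1$, a one-dimensional Gaussian integral gives
\[
\E\,e^{c(b+\sigma Z_1)^2}=(1-2c\sigma^2)^{-1/2}\exp\Bigl(\frac{cb^2}{1-2c\sigma^2}\Bigr)\le\exp\Bigl(\frac{c(b^2+\sigma^2)}{1-2c\sigma^2}\Bigr).
\]
We apply this in each of the coordinates \eqref{eq:diag} with $c=K\lambda_i/4$, so that $2c\sigma^2\le Kh/2\le1/2$. By \eqref{eq:mean} and $1-\frac34Kh\le(1-\frac12Kh)(1-\frac14Kh)$,
\[
\log\E f(Y(x))\le\frac K4\cdot\frac{\|\bar x\|^2+mh}{1-Kh/2}\le\Bigl(1-\frac{Kh}4\Bigr)\log f(x)+\frac{Kh}4\,a,
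\]
where $a=2(L^2/K+1+m)$. Convexity of the exponential function now yields
\begin{equation}\label{eq:prop}
\E f(Y(x))\le\Bigl(1-\frac{Kh}4\Bigr)f(x)+\frac{Kh}4\,e^a .
\end{equation}

Next we account for rejections. Since $f$ is convex and $Df(x)[\eta]=\frac K2f(x)\langle x,\eta\rangle$,
\[
f(W(x))-f(Y(x))=\chi(x)\bigl(f(x)-f(x+u(x))\bigr)\le\tfrac K2\,\rho\,f(x)\,\|\chi(x)u(x)\| .
\]
By \eqref{eq:size}, the expectation of the right-hand side is at most $C(1+\rho)^rh^{3/2}f(x)$. This is at most $\frac{Kh}8f(x)$ once the constants in the condition on $h$ are large enough. Adding \eqref{eq:prop} proves the assertion with $A=2e^a$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

Let $\theta=1-Kh/4$. By Propositions~\ref{prop:contr} and~\ref{prop:lyap}, there are constants $C_0,r_0\ge1$ such that
\begin{equation}\label{eq:h}
h^{-1}\ge C_0(1+\rho)^{r_0}
\end{equation}
implies
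\begin{equation}\label{eq:two}
\E\|W(x)-W(\tx)\|\le\theta\|x-\tx\|,\qquad\E f(W(x))\le f(x)+Ah\qquad\text{for }x,\tx\in B_\rho .
\end{equation}
Let $(X_n,\tilde X_n)$ be the Markov chain with transition step $(x,\tx)\mapsto(W(x),W(\tx))$. Each of its components is a Markov chain with kernel $q_h$. For $R>0$, set
\[
e_n(x,\tx)=\E_{x,\tx}\bigl[d_{2R}(X_n,\tilde X_n)\bigr],
\]
and note that $e_n\le4R$.

\begin{lemma}\label{lem:ind}
If \eqref{eq:h} holds, then for all $n\ge0$ and all $x,\tx\in\R^d$,
\[
e_n(x,\tx)\le\theta^n\|x-\tx\|+4R\,e^{-K\rho^2/4}\bigl(f(x)+f(\tx)+2Anh\bigr).
\]
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Suppose that the bound holds for $n$. If $x$ or $\tx$ lies outside $B_\rho$, then $f(x)+f(\tx)\ge e^{K\rho^2/4}$. The bound for $n+1$ is then trivial, because its right-hand side is at least $4R$. If both points lie in $B_\rho$, we insert the bound for $n$ into
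\[
e_{n+1}(x,\tx)=\E\bigl[e_n(W(x),W(\tx))\bigr]
\]
and apply \eqref{eq:two}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $n\ge1$ and $h\le1$. For $x,\tx\in B_R$ we have $\|x-\tx\|=d_{2R}(x,\tx)$ and $f(x),f(\tx)\le e^{KR^2/4}$. Integrate Lemma~\ref{lem:ind} against a coupling of $\nu$ and $\pi$, and take the infimum over all couplings. For every $\rho$ satisfying \eqref{eq:h}, this gives
\begin{equation}\label{eq:rho}
\cW_{2R}(\nu q_h^n,\pi q_h^n)\le\theta^n\,\cW_{2R}(\nu,\pi)+8R\,e^{-K\rho^2/4}\bigl(e^{KR^2/4}+Anh\bigr).
\end{equation}
Now choose
\[
\rho^2=2R^2+\frac4K\log\frac1h .
\]
Then $e^{-K\rho^2/4}=h\,e^{-KR^2/2}$, so the last term in \eqref{eq:rho} is at most $8(1+A)R\,e^{-KR^2/4}\,nh$.

It remains to check \eqref{eq:h}. Every power of $\log(1/h)$ is bounded by a multiple of $h^{-1/2}$. Hence there is a constant $C_1\ge1$ such that
\[
C_0(1+\rho)^{r_0}\le C_0(1+2R)^{r_0}\Bigl(1+\sqrt{4K^{-1}\log(1/h)}\Bigr)^{r_0}\le C_1(1+R)^{r_0}h^{-1/2}.
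\]
The right-hand side is at most $h^{-1}$ if $h^{-1}\ge C_1^2(1+R)^{2r_0}$. The theorem follows with $C=C_1^2$, $r=2r_0$ and $D=8(1+A)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:final}]
We first show that $\int f\,d\mu\le A$. Given $\rho>0$, choose a step size $h'$ to which Proposition~\ref{prop:lyap} applies, and let $f_\rho=\min(f,e^{K\rho^2/4})$. On $B_\rho$ we have $q_{h'}f_\rho-f_\rho\le\frac{Kh'}8(A-f)$. Outside $B_\rho$ we have $q_{h'}f_\rho-f_\rho\le0$, since $f_\rho$ takes its maximal value there. As $\mu$ is invariant and $f_\rho$ is bounded, integration gives $\int_{B_\rho}f\,d\mu\le A$. Now let $\rho\to\infty$.

By Markov's inequality, the total variation distance between $\mu_R$ and $\mu$, which equals $\mu(\R^d\setminus B_R)$, is at most $Ae^{-KR^2/4}$. The same bound holds for the distance between $\mu_Rq_h^n$ and $\mu q_h^n=\mu$. Since $d_{2R}\le4R$, it follows that
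\[
\cW_{2R}(\mu_Rq_h^n,\mu_R)\le8AR\,e^{-KR^2/4}.
\]
If $nh\ge1$, we add the bound of Theorem~\ref{thm:main} for $\pi=\mu_R$ and use $\cW_{2R}(\nu,\mu_R)\le2R$. This proves the assertion with $\bar D=D+8A$. If $nh<1$, then $\theta^n\ge1-Knh/4\ge3/4$, and the assertion holds because $\cW_{2R}\le4R\le6R\,\theta^n$.
\end{proof}

\begin{rmk}[Local convexity]
The proof of \eqref{eq:rho} uses Assumption~\ref{A2} only for $x\in B_\rho$. If that assumption is known only on $B_{2R}$, then the choice $\rho=2R$ still gives the estimate of Theorem~\ref{thm:main}, with error term $8R\,e^{-3KR^2/4}(1+Anh)$. For $nh\ge1$ this is at least as good as the error term in the theorem.

A term that is not proportional to $nh$ is unavoidable in an exit estimate that holds for all starting points in a ball. For $d=1$, $V=0$ and small $h$, a chain started very close to the boundary leaves in one step with probability close to $1/2$. In particular, the factor $nh$ in \cite[Theorem 6.2]{E} should be read as $1+nh$. In the proof above, the factor $nh$ is obtained for all $n$ by including $\log(1/h)$ in the choice of $\rho$.
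\end{rmk}

\end{document}
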